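\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Norm attainment on $C^*$-algebras]{Norm-attaining operators and bilinear forms on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
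We address the problem, going back to Alaminos, Pay\'a and Villena, of extending the Bishop-Phelps theorem to operators and bilinear forms on noncommutative $C^*$-algebras. Let $A$, $B$ be $C^*$-algebras and let $Y$ be any Banach space. We prove that every compact operator from $A$ into $Y$ is a limit of norm-attaining compact operators, with no assumption on $A$. If $A$ is of type~I, the same holds for weakly compact operators. Norm-attaining bilinear forms on $A\times B$ are dense if both algebras are unital, more generally if both have central approximate units, and also if both are of type~I. The cases which remain open all involve representations of type~III.
\end{abstract}

\maketitle

\section{Introduction}

The Bishop-Phelps theorem says that every functional on a Banach space is a limit of functionals which attain their norms. J.~Lindenstrauss \cite{L} showed in 1963 that this fails for operators, even when the domain is $c_0$, and much work has since gone into deciding for which spaces and which classes of operators it is true; see the survey \cite{Ac-survey}. All spaces in this paper are complex. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\mathcal{L}(X,Y)$, $\mathcal{W}(X,Y)$, $\mathcal{K}(X,Y)$ for the bounded, weakly compact and compact operators from $X$ into $Y$. An operator $T$ \emph{attains its norm} if $\|Tx\|=\|T\|$ for some $x\in S_X$, and $\NA(X,Y)$ is the set of such operators. A bounded bilinear form $T$ on $X\times Y$ attains its norm if $|T(x,y)|=\|T\|$ for some $x\in S_X$ and $y\in S_Y$.

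Neither compactness nor bilinearity rescues the theorem. Some compact operators are not limits of norm-attaining operators \cite{M}, and norm-attaining bilinear forms need not be dense \cite{AAP}, not even on $L_1[0,1]$ \cite{Choi}. Following \cite{M1}, a space $X$ has \emph{property} $\mathrm{A}^k$ if $\NA(X,Y)\cap\mathcal{K}(X,Y)$ is dense in $\mathcal{K}(X,Y)$ for every $Y$. Commutative $C^*$-algebras behave well in all these respects.

\begin{examples}\label{known}
Let $L$, $L'$ be locally compact Hausdorff spaces and let $Y$ be a Banach space.
\begin{itemize}
\item[(a)] Spaces of continuous functions have property $\mathrm{A}^k$ (Johnson and Wolfe \cite{JW}). A Bishop-Phelps-Bollob\'as version, for suitable ranges, is due to Dantas, Garc\'ia, Maestre and Mart\'in \cite{DGMM}.
\item[(b)] Norm-attaining operators are dense in $\mathcal{W}(C_0(L),Y)$ (Schachermayer \cite{S} in the real case; Alaminos, Choi, Kim and Pay\'a \cite{ACKP}).
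\item[(c)] Norm-attaining bilinear forms on $C_0(L)\times C_0(L')$ are dense \cite{ACKP}, and a Bishop-Phelps-Bollob\'as theorem holds for them \cite{KLM}.
\item[(d)] Norm-attaining operators between two complex $C(K)$-spaces are dense. This was proved only recently \cite{GMR}; see also \cite{DR}.
\end{itemize}
\end{examples}

In 2003, J.~Alaminos, R.~Pay\'a and A.~R.~Villena \cite{APV} found a sufficient condition on a $C^*$-algebra for the analogues of (b) and (c) to hold, and they verified it for the group $C^*$-algebras of compact groups. Their work, which is the closest to ours, leaves the following problem.

\begin{problem}\label{problem}
Let $A$, $B$ be $C^*$-algebras and let $Y$ be a Banach space.
\begin{itemize}
\item[(1)] Is every weakly compact operator from $A$ into $Y$ a limit of norm-attaining operators? Is this true at least for compact operators?
\item[(2)] Are the norm-attaining bilinear forms on $A\times B$ dense?
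\end{itemize}
\end{problem}

We know of no progress on this problem after \cite{APV}. The proofs of (a) rest on finite-rank contractive projections, and these are not available in general, since $\mathcal{L}(\ell_2)$ fails the approximation property \cite{Sz}.

Our purpose is to answer (1) for compact operators on all $C^*$-algebras, (2) for all unital $C^*$-algebras, and both questions for all $C^*$-algebras of type~I. More precisely, we prove the following in section~\ref{sec:applications}.
\begin{itemize}
\item Every $C^*$-algebra has property $\mathrm{A}^k$. Moreover, finite-rank operators on it are limits of norm-attaining finite-rank operators (Theorem~\ref{thm:compact}).
\item On any $C^*$-algebra $A$, a weakly compact operator which vanishes on the type~III part of $A^{**}$ is a limit of norm-attaining ones. If $A$ is of type~I, this covers all weakly compact operators (Theorem~\ref{thm:weakly}).
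\item Norm-attaining bilinear forms on $A\times B$ are dense if both algebras have central approximate units (for instance, if they are unital), and if both are of type~I (Theorem~\ref{thm:bilinear}).
\end{itemize}
We do not solve Problem~\ref{problem} in full. What is left is described in Remark~\ref{rem:open}.

The tools are collected in section~\ref{sec:tools}, and the main one comes from \cite[Lemmas~2.1 and~3.4]{DGMM}. There, an operator $T$ is transferred to a simpler space by a norm-one projection $P$ whose adjoint almost fixes $T^*(B_{Y^*})$. One comes back by a norm-one right inverse $i$ of $P$ which, unlike the inclusion, restores the part of a distinguished vector that $P$ has erased. Such a restoration also appears, in the commutative case, in \cite{S} and \cite{Ac}. We construct $P$ and $i$ in the bidual of a $C^*$-algebra. The range of $P$ is no longer finite-dimensional: it is a corner on which the distinguished vector agrees with an element of the algebra, and it is produced by a variant of Sait\^o's noncommutative Lusin theorem \cite{Sai}. For unital algebras we add a second ingredient, a known property of the unit of a Banach algebra \cite{Smith,MMPR}, which we apply to a projective tensor product.

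To close this introduction, we fix notation and state the facts about operator algebras that we use. Throughout, $A$ is a nonzero $C^*$-algebra, $M=A^{**}$ is its enveloping von Neumann algebra, and elements of $A^*$ are regarded as normal functionals on $M$. For $T\in\mathcal{W}(A,Y)$ we write $\wt T:M\longrightarrow Y$ for the second adjoint of $T$. It is weak$^*$-to-weak continuous, so $\wt T(B_M)$ is weakly compact and $\wt T(M)\subset\overline{T(A)}$.

\begin{enumerate}
\item[(F1)] \cite[Theorem~III.4.2]{T}. Every $\psi\in A^*$ can be written as $\psi(v)=\psi_0(x^*v)$, where $\psi_0\in A^*$ is positive, $\|\psi_0\|=\|\psi\|$, and $x\in M$ is a partial isometry such that $x^*x$ is the support of $\psi_0$. We call $x$ the \emph{phase} of $\psi$.
\item[(F2)] \cite{Ak}, \cite[Theorem~III.5.4]{T}. Every $T\in\mathcal{W}(A,Y)$ has a \emph{control functional}. This is a positive $\varphi\in A^*$ such that for every $\eps>0$ there is $\delta>0$ with $\|\wt Tv\|\leq\eps$ whenever $v\in B_M$ and $\varphi(v^*v+vv^*)\leq\delta$.
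\item[(F3)] \cite{Ak,ADG}. Every operator from $A$ into a space without copies of $c_0$, in particular into the predual of a von Neumann algebra, is weakly compact. Hence a bounded bilinear form $T$ on $A\times B$, identified with an operator from $A$ into $B^*$, has a unique separately weak$^*$-continuous extension $\wt T(v,w)=\langle \wt Tv,w\rangle$ to $A^{**}\times B^{**}$. It has the same norm as $T$.
\item[(F4)] \cite[Sections~V.1 and~V.2]{T}. There is a central projection $z\in M$ such that $(1-z)M$ is of type~III and $zM$ carries a faithful normal semifinite trace $\tau$. We fix $z$ and $\tau$. The projections of finite trace form a net which increases to $z$. The functionals $\tau(h\,\cdot)$, with $h\in zM$ and $\tau(|h|)<\infty$, are dense in $(zM)_*$. Consequently, for every positive $\varphi\in A^*$ and $\eps>0$ there is $C>0$ with
\[
\varphi(w)\leq C\tau(w)+\eps\|w\|\qquad(w\in zM,\ w\geq0).
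\]
The algebra $A$ is of \emph{type~I} if $M$ is of type~I, and then $z=1$.
\end{enumerate}

\section{The tools}\label{sec:tools}

We begin with an abstract result which turns norm attainment in the bidual into norm attainment in the algebra itself.

\begin{lemma}[Main technical lemma]\label{main}
Let $S\in\mathcal{W}(A,Y)$ be nonzero, let $y^*\in S_{Y^*}$ satisfy $\|S^*y^*\|=\|S\|$, and let $x$ be the phase of $S^*y^*$. Assume that
\begin{itemize}
\item[$(*)$] for every $\eps>0$ there are a positive $\rho\in A^*$ and $\delta>0$ such that
\[
\|\wt S(vg)\|\leq\eps\quad\text{and}\quad\|\wt S(xgx^*v)\|\leq\eps
\]
for every $v\in B_M$ and every projection $g\leq x^*x$ with $\rho(g)\leq\delta$.
\end{itemize}
Then, for every $\eps>0$, there are $a\in S_A$ and a linear contraction $\Phi:M\longrightarrow M$ such that
\[
\|\wt S\Phi-\wt S\|\leq3\eps\qquad\text{and}\qquad y^*\bigl(\wt S\Phi a\bigr)=\|S\|.
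\]
In particular, the operator $\wt S\Phi|_A$ has norm $\|S\|$ and attains it at $a$.
\end{lemma}

To prove it, we need a Lusin theorem for partial isometries in which the interpolation is two-sided and the norm does not increase. The argument follows that of Sait\^o \cite{Sai} (see \cite[Theorem~II.4.15]{T}, and \cite{BFMP} for a version for JB$^*$-triples). We give it in full because the exact form matters.

\begin{lemma}\label{lusin}
Let $x\in M$ be a partial isometry, let $\rho\in A^*$ be positive, and let $\delta>0$. Then there are a projection $p\leq x^*x$ and $a\in B_A$ such that
\[
\rho(x^*x-p)\leq\delta\qquad\text{and}\qquad ap=xp=(xpx^*)a.
\]
\end{lemma}

\begin{proof}
For a projection $p\leq x^*x$ and $r\in M$, write
\[
p^x=xpx^*\qquad\text{and}\qquad|r|_p=\max\{\|rp\|,\|p^xr\|\}.
\]
Note that $p^x$ is a projection, that $p^xx=xp$, and that $|r|_p$ increases with $p$.

\emph{Claim.} Given such $p$ and $r$, and given $\gamma>0$, there are $b\in A$ and a projection $p'\leq p$ with
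\[
\|b\|\leq2|r|_p,\qquad\rho(p-p')\leq\gamma,\qquad|r-b|_{p'}\leq\gamma.
\]
Indeed, put $d=rp+p^xr(1-p)$. Then $\|d\|\leq2|r|_p$, $dp=rp$ and $p^xd=p^xr$. By Kaplansky's density theorem, $d$ is the $\sigma$-strong$^*$ limit of a net of elements of $A$ of norm at most $\|d\|$. So there is $b\in A$ with $\|b\|\leq\|d\|$ such that the positive element
\[
h=p(d-b)^*(d-b)p+px^*(d-b)(d-b)^*xp
\]
of $pMp$ satisfies $\rho(h)\leq\gamma^3$. Let $p'=p-\chi_{(\gamma^2,\infty)}(h)$. Then $\rho(p-p')\leq\gamma^{-2}\rho(h)\leq\gamma$ and $\|p'hp'\|\leq\gamma^2$. The last inequality gives $\|(d-b)p'\|\leq\gamma$ and $\|p'x^*(d-b)\|\leq\gamma$. Therefore $|r-b|_{p'}=|d-b|_{p'}\leq\gamma$, which proves the claim.

Start with $p_0=x^*x$ and $r_0=x$, and apply the claim repeatedly with $\gamma_n=2^{-n}\delta$, $n\geq1$. We obtain decreasing projections $p_n$ and elements $b_n\in A$ such that $r_n=x-b_1-\dots-b_n$ satisfies
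\[
\rho(p_{n-1}-p_n)\leq\gamma_n,\qquad|r_n|_{p_n}\leq\gamma_n,\qquad\|b_{n+1}\|\leq2\gamma_n.
\]
Put $b=\sum_nb_n\in A$ and $p=\inf_np_n$. Since $\rho$ is normal, $\rho(x^*x-p)\leq\delta$. Also $|x-b|_p=\lim_n|r_n|_p=0$, that is, $bp=xp=p^xb$. It follows that
\[
b^*bp=b^*xp=b^*p^xx=(p^xb)^*x=px^*x=p.
\]
Finally, let $k(t)=\max\{1,t\}^{-1/2}$ and $a=b\,k(b^*b)$. Then $a\in B_A$ and $k(b^*b)p=p=p\,k(b^*b)$. Hence $ap=bp=xp$ and $p^xa=xp\,k(b^*b)=xp$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Write $S^*y^*=\psi_0(x^*\,\cdot)$ as in (F1), so that $\psi_0(x^*x)=\|S\|$. Take $\rho$ and $\delta$ from $(*)$; we may assume that $\delta<\|S\|$. Apply Lemma~\ref{lusin} to $x$, $\rho+\psi_0$ and $\delta$ to get $p$ and $a$. Then $\psi_0(p)>0$, so $p\neq0$ and $\|a\|=1$. Put
\[
q=xpx^*,\qquad g=x^*x-p,\qquad g'=xgx^*=xx^*-q,
\]
and choose a normal state $\sigma$ of $M$ with $\sigma(p)=1$. Define $P:M\longrightarrow M$ and $i:P(M)\longrightarrow M$ by
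\[
Pv=(1-g')v(1-g),\qquad i(w)=w+\sigma(px^*w)\,xg.
\]
The map $P$ is a contractive projection. As $xg\in g'Mg$, the two summands of $i(w)$ have orthogonal left supports and orthogonal right supports. Hence
\[
\|i(w)\|\leq\max\{\|w\|,|\sigma(px^*w)|\}=\|w\|,
\]
and $P\circ i=\Id_{P(M)}$. Let $\Phi=i\circ P$, which is a contraction.

For $v\in B_M$ there is a scalar $\lambda$ with $|\lambda|\leq1$ such that
\[
\Phi v-v=-g'v-\bigl((1-g')v\bigr)g+\lambda xg.
\]
Since $\rho(g)\leq\delta$, condition $(*)$ applies to each of the three terms. So $\|\wt S\Phi-\wt S\|\leq3\eps$.

It remains to compute $\Phi a$. From $ap=xp=qa$ we get $a=xp+(1-q)a(1-p)$. As $gp=0$ and $g'q=0$, this gives
\[
Pa=xp+c,\qquad\text{where } c=(1-xx^*)a(1-x^*x).
\]
Now $x^*c=0$, so $\sigma(px^*Pa)=\sigma(p)=1$ and $\Phi a=xp+c+xg=x+c$. Therefore
\[
y^*\bigl(\wt S\Phi a\bigr)=\psi_0\bigl(x^*(x+c)\bigr)=\psi_0(x^*x)=\|S\|.\qedhere
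\]
\end{proof}

There are two useful situations in which the hypothesis of the lemma is automatic.

\begin{prop}\label{cases}
Condition $(*)$ of Lemma~\ref{main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is compact;
\item[(b)] $x\in zM$ and $\tau(x^*x)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eps>0$. Below, $v\in B_M$, $g\leq x^*x$ is a projection, and $g'=xgx^*$.

(a). Let $\psi_1,\dots,\psi_n$ be an $\eps/2$-net in the relatively compact set $S^*(B_{Y^*})$. Write $\psi_j=\varphi_j(x_j^*\,\cdot)$ as in (F1), so $\|\varphi_j\|\leq\|S\|$, and put
\[
\rho(w)=\sum_{j=1}^n\bigl(\varphi_j(w)+\varphi_j(x_j^*xwx^*x_j)\bigr)\qquad(w\in M).
\]
By the Cauchy-Schwarz inequality,
\[
|\psi_j(vg)|^2\leq\|S\|\,\varphi_j(g),\qquad|\psi_j(g'v)|^2\leq\|S\|\,\varphi_j(x_j^*g'x_j).
\]
Hence $\|\wt S(vg)\|$ and $\|\wt S(g'v)\|$ are at most $\eps/2+(\|S\|\rho(g))^{1/2}$. So we may take $\delta=\eps^2/(4\|S\|)$.

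(b). Let $\varphi$ be a control functional of $S$, and let $\delta_1$ correspond to $\eps$ in (F2). By (F4) there is $C>0$ such that $\varphi(h)\leq C\tau(h)+\delta_1\|h\|/4$ for all positive $h\in zM$. As $\tau(x^*x)<\infty$, the formula $\rho(w)=\tau(x^*x\,w\,x^*x)$ defines a positive normal functional on $M$, and $\tau(g')=\tau(g)=\rho(g)$. If $w$ is either $vg$ or $g'v$, then $w\in zM$, $\|w\|\leq1$ and $\tau(w^*w)=\tau(ww^*)\leq\rho(g)$. Therefore
\[
\varphi(w^*w+ww^*)\leq2C\rho(g)+\delta_1/2,
\]
and we may take $\delta=\delta_1/(4C)$.
\end{proof}

The functional $y^*$ required by Lemma~\ref{main} can always be found after a small perturbation. This goes back to \cite{L}. We need to know that the perturbation enlarges neither the range nor the support of the operator, so we derive it from Stegall's variational principle \cite{St}: if $K\subset Y$ is a nonempty weakly compact convex set and $f$ is a bounded, norm continuous real function on $K$, then $f+\re y^*$ attains its maximum on $K$ for functionals $y^*\in Y^*$ of arbitrarily small norm.

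\begin{lemma}\label{stegall}
Let $T\in\mathcal{W}(A,Y)$ be nonzero and let $\eps>0$. Then there are $U\in\mathcal{L}(Y,Y)$ with $\|U-\Id\|\leq\eps$ and $y^*\in S_{Y^*}$ such that $S=UT$ is nonzero and satisfies
\[
\|S^*y^*\|=\|S\|,\qquad\wt S(M)\subset\wt T(M),\qquad\ker\wt T\subset\ker\wt S.
\]
\end{lemma}

\begin{proof}
The set $K=\wt T(B_M)$ is weakly compact and absolutely convex. Choose $y_0^*\in Y^*$ with $\|y_0^*\|\leq\eps$ such that $\|y\|+\re y_0^*(y)$ attains its maximum $m$ over $K$, say at $y_0$. Since $K$ is invariant under rotations, $m$ is also the maximum of $\|y\|+|y_0^*(y)|$ over $K$. Thus $m>0$, $y_0\neq0$ and $y_0^*(y_0)\geq0$. Put
\[
Uy=y+y_0^*(y)\frac{y_0}{\|y_0\|}.
\]
Then $\|Uy\|\leq m=\|Uy_0\|$ for all $y\in K$, so $\|S\|=m$. Any $y^*\in S_{Y^*}$ with $y^*(Uy_0)=m$ satisfies $\|S^*y^*\|=\|S\|$. The two inclusions hold because $\wt S=U\wt T$ and $y_0\in\wt T(M)$.
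\end{proof}

Our last tool is the strong subdifferentiability of the norm of a Banach algebra at its unit, which is known from the theory of numerical ranges \cite{Smith,MMPR}. We include the short proof of the quantitative form that we use.

\begin{lemma}\label{unit}
Let $\mathcal{A}$ be a Banach algebra with a unit $1$ of norm one, and let $0<\eps\leq1$. If $F\in B_{\mathcal{A}^*}$ and $\re F(1)\geq1-\eps^2$, then there is $G\in\mathcal{A}^*$ with $\|G\|=G(1)=1$ and $\|G-F\|\leq3\eps$.
\end{lemma}

\begin{proof}
Let $D=\{G\in B_{\mathcal{A}^*}:G(1)=1\}$. Fix $w\in B_{\mathcal{A}}$ and put $\lambda=\max_{G\in D}\re G(w)\in[-1,1]$. Then $\lambda$ is the right derivative at $0$ of $s\mapsto\|1+sw\|$. Hence
\[
\|\exp(\eps w)\|\leq\lim_{n\to\infty}\|1+\eps w/n\|^n=\exp(\eps\lambda)\leq1+\eps\lambda+\eps^2.
\]
On the other hand, $\|\exp(\eps w)-1-\eps w\|\leq\eps^2$, so
\[
\re F\bigl(\exp(\eps w)\bigr)\geq1-2\eps^2+\eps\re F(w).
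\]
These two estimates give $\re F(w)\leq\lambda+3\eps$. By homogeneity,
\[
\re F(w)\leq\max_{G\in D}\re G(w)+3\eps\|w\|\qquad(w\in\mathcal{A}).
\]
So $F$ cannot be separated from the weak$^*$-compact convex set $D+3\eps B_{\mathcal{A}^*}$, and it belongs to that set.
\end{proof}

\section{Applications}\label{sec:applications}

Our first application solves Problem~\ref{problem}.(1) for compact operators.

\begin{theorem}\label{thm:compact}
Let $A$ be a $C^*$-algebra, let $Y$ be a Banach space, and let $T\in\mathcal{K}(A,Y)$. Then $T$ is a limit of norm-attaining compact operators whose ranges lie in $\overline{T(A)}$. In particular, $A$ has property $\mathrm{A}^k$, and every finite-rank operator on $A$ is a limit of norm-attaining finite-rank operators.
\end{theorem}

\begin{proof}
We may assume that $\|T\|=1$. Given $\eps>0$, take $S$ and $y^*$ from Lemma~\ref{stegall}. The operator $S$ is compact, so Proposition~\ref{cases}.(a) allows us to apply Lemma~\ref{main}. The resulting operator $\wt S\Phi|_A$ attains its norm and is within $4\eps$ of $T$. It is compact because $\wt S$ is, and its range lies in $\wt S(M)\subset\overline{T(A)}$.
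\end{proof}

Next we pass to weakly compact operators. The following is a noncommutative version of Examples~\ref{known}.(b).

\begin{theorem}\label{thm:weakly}
Let $A$ be a $C^*$-algebra, let $Y$ be a Banach space, and let $T\in\mathcal{W}(A,Y)$ be such that $\wt T$ vanishes on the type~III part $(1-z)M$ of $A^{**}$. Then $T$ is a limit of norm-attaining weakly compact operators. In particular, if $A$ is of type~I, then $\NA(A,Y)\cap\mathcal{W}(A,Y)$ is dense in $\mathcal{W}(A,Y)$.
\end{theorem}

We want to use Proposition~\ref{cases}.(b), so we need a phase of finite trace. It would be natural to compress $T$ to a corner of finite trace, but the operator $a\mapsto a\xi$ from $\mathcal{K}(\ell_2,\ell_2)$ into $\ell_2$, for a unit vector $\xi$, is not a limit of such compressions. We remove the opposite corner instead, keeping the rows and the columns.

\begin{lemma}\label{corner}
For a projection $e\in zM$ with $\tau(e)<\infty$, put $f=z-e$ and $\Pi_ev=zv-fvf$ for $v\in M$.
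\begin{enumerate}
\item[(a)] If $T\in\mathcal{W}(A,Y)$, $\wt T$ vanishes on $(1-z)M$, and $\eps>0$, then $\|\wt T\Pi_e-\wt T\|\leq\eps$ for some such $e$.
\item[(b)] If $\psi\in A^*$ vanishes on $(1-z)M$ and on $fMf$, then its phase $x$ belongs to $zM$ and $\tau(x^*x)\leq2\tau(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Let $\varphi$ be a control functional of $T$. For $v\in B_M$ and $w=fvf$ we have $\wt Tv-\wt T\Pi_ev=\wt Tw$ and $\varphi(w^*w+ww^*)\leq2\varphi(f)$. By (F4), $\varphi(f)$ is as small as we wish for a suitable $e$.

(b). Write $\psi=\psi_0(x^*\,\cdot)$ as in (F1), and let $s=x^*x$ be the support of $\psi_0$. Since $\psi_0(s(1-z))=\psi(x(1-z))=0$, we have $s\leq z$, so $x\in zM$. Consider the following subprojections of $s$:
\[
s_1=s\wedge f,\qquad s_2=x^*(xx^*\wedge f)x.
\]
By Kaplansky's formula, $s-s_1$ is equivalent to $s\vee f-f\leq e$, so $\tau(s-s_1)\leq\tau(e)$. The same argument applied to $xx^*$ gives $\tau(s-s_2)\leq\tau(e)$.

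Let $r=s_1\wedge s_2$. Then $r\leq f$ and $xrx^*\leq f$, so $xr\in fMf$ and $\psi_0(r)=\psi(xr)=0$. As $r\leq s$, this forces $r=0$. Hence $s=(s-s_1)\vee(s-s_2)$, and $\tau(s)\leq2\tau(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weakly}]
Let $\|T\|=1$ and $0<\eps<1$. Take $e$ from Lemma~\ref{corner}.(a) and put $T_1=\wt T\Pi_e|_A$. Then $T_1$ is weakly compact and $0<\|T_1\|\leq2$. Since $\Pi_e$ is weak$^*$-continuous, $\wt{T_1}=\wt T\Pi_e$, and this map vanishes on $(1-z)M$ and on $fMf$.

Apply Lemma~\ref{stegall} to $T_1$ to get $S$ and $y^*$, with $\|S-T_1\|\leq2\eps$. The functional $S^*y^*$ also vanishes on $(1-z)M$ and on $fMf$. By Lemma~\ref{corner}.(b) and Proposition~\ref{cases}.(b), we may apply Lemma~\ref{main}. It gives a norm-attaining weakly compact operator $\wt S\Phi|_A$ within $6\eps$ of $T$.
\end{proof}

Together with (F3), the theorem yields pairs of spaces for which all operators can be approximated.

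\begin{cor}\label{cor:c0}
If $A$ is a $C^*$-algebra of type~I and $Y$ contains no copy of $c_0$, then $\NA(A,Y)$ is dense in $\mathcal{L}(A,Y)$.
\end{cor}

We now turn to Problem~\ref{problem}.(2). We say that $A$ has a \emph{central approximate unit} if it has an approximate unit consisting of positive contractions in its centre. Unital algebras, commutative algebras, and the algebras $C_0(L,A)$ with $A$ unital all have one. A bilinear form on $A\times B$ is called \emph{compact} if the associated operator from $A$ into $B^*$ is compact.

\begin{theorem}\label{thm:bilinear}
Let $A$, $B$ be $C^*$-algebras. A bounded bilinear form $T$ on $A\times B$ is a limit of norm-attaining bilinear forms in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ and $B$ have central approximate units;
\item[(b)] $A$ and $B$ are of type~I;
\item[(c)] $T$ is compact.
\end{enumerate}
\end{theorem}

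For (a) we need a preliminary result. It is a Bishop-Phelps-Bollob\'as theorem at pairs of unitaries, in which the point does not move and the estimate does not depend on the algebras.

\begin{prop}\label{unitaries}
Let $A$, $B$ be unital $C^*$-algebras, let $u\in A$ and $w\in B$ be unitaries, and let $0<\eps\leq1$. If $T$ is a bilinear form on $A\times B$ with $\|T\|\leq1$ and $\re T(u,w)\geq1-\eps^2$, then there is a bilinear form $S$ on $A\times B$ with
\[
\|S\|=S(u,w)=1\qquad\text{and}\qquad\|S-T\|\leq3\eps.
\]
\end{prop}

\begin{proof}
The projective tensor product $\mathcal{A}=A\,\widehat{\otimes}_\pi B$ is a Banach algebra with the product $(a\otimes b)(a'\otimes b')=aa'\otimes bb'$, and its unit $1\otimes1$ has norm one. Its dual is, isometrically, the space of bounded bilinear forms on $A\times B$. Apply Lemma~\ref{unit} to the functional $F(a\otimes b)=T(ua,wb)$, and put $S(a,b)=G(u^*a\otimes w^*b)$.
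\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
We may assume that $\|T\|=1$. Fix $0<\eps<1/2$ and write $M=A^{**}$, $N=B^{**}$.

(a). By the Russo-Dye theorem \cite{RD}, the unit ball of a unital $C^*$-algebra is the closed convex hull of its unitaries. So there are unitaries $u\in A+\C1\subset M$ and $w\in B+\C1\subset N$ with $\re\wt T(u,w)\geq1-\eps^2$. Proposition~\ref{unitaries}, applied on $M\times N$, gives a bilinear form $G$ with
\[
\|G\|=G(u,w)=1\qquad\text{and}\qquad\|G-\wt T\|\leq3\eps.
\]
It remains to move the point $(u,w)$ into $A\times B$.

Let $(e_\lambda)$ be a central approximate unit of $A$. Then $p=\chi_{[1/2,1]}(e_\lambda)$ is a central projection of $M$, and $e=\min\{2e_\lambda,1\}\in B_A$ satisfies $ep=p$. Since $1-p\leq2(1-e_\lambda)$, the value of a control functional of $T$ at $1-p$ tends to zero. So, by (F2), we can fix $\lambda$ such that $p\neq0$ and
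\[
\|\wt T((1-p)v)\|\leq\eps\qquad(v\in B_M).
\]
Choose a normal state $\sigma$ of $M$ with $\sigma(p)=1$, and define
\[
\Phi v=pv+\sigma(u^*v)(1-p)u\qquad(v\in M).
\]
As $p$ is central, $\Phi$ is a contraction. Moreover $ue\in B_A$ and $\Phi(ue)=u$. Since $\Phi v-v=(1-p)\bigl(\sigma(u^*v)u-v\bigr)$, we also have
\[
|\wt T(\Phi v,v')-\wt T(v,v')|\leq2\eps\qquad(v\in B_M,\ v'\in B_N).
\]
The same construction in the second variable gives a contraction $\Psi$ on $N$ and $e'\in B_B$ with $\Psi(we')=w$, for which the corresponding estimate holds. Put
\[
S(a,b)=G(\Phi a,\Psi b)\qquad(a\in A,\ b\in B).
\]
Then $\|S\|\leq1=S(ue,we')$ and $\|S-T\|\leq3\eps+2\eps+2\eps$. Note for later use that, if $B$ is unital, we may take $\Psi=\Id$ and $e'=1$. In that case $S$ attains its norm at a pair whose second entry is unitary.

(b) and (c). In case (c), put $T_1=T$. In case (b), both biduals are semifinite. We apply Lemma~\ref{corner}.(a) first to $T:A\longrightarrow B^*$, and then to the resulting form regarded as an operator from $B$ into $A^*$. This gives projections $e_1\in M$ and $e_2\in N$ of finite trace such that
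\[
T_1(a,b)=\wt T(\Pi_{e_1}a,\Pi_{e_2}b)
\]
satisfies $\|T_1-T\|\leq2\eps$. Put $f_j=1-e_j$. The operator $\wt{T_1}:M\longrightarrow B^*$ vanishes on $f_1Mf_1$, and every functional in its range vanishes on $f_2Nf_2$.

In both cases $0<\|T_1\|\leq2$. Lemma~\ref{stegall} gives $S:A\longrightarrow B^*$ and $y^*\in S_N$ with $\|S-T_1\|\leq2\eps$ and $\|S^*y^*\|=\|S\|$. In case (c) the operator $S$ is compact, and in case (b) the operator $\wt S$ inherits the two vanishing properties of $\wt{T_1}$. By Proposition~\ref{cases}, and by Lemma~\ref{corner}.(b) in case (b), we may apply Lemma~\ref{main}. We get $a_0\in S_A$ and a contraction $\Phi$ on $M$ with
\[
\|\wt S\Phi-\wt S\|\leq3\eps\qquad\text{and}\qquad\|\wt S\Phi a_0\|=\|S\|.
\]

Now we exchange the variables. Define $R:B\longrightarrow A^*$ by $(Rb)(a)=\langle\wt S\Phi a,b\rangle$. Then $R$ is weakly compact by (F3), and it is compact in case (c). Regarding $a_0$ as a functional on $A^*$, we have $R^*a_0=\wt S\Phi a_0$, so
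\[
\|R^*a_0\|=\|S\|=\|R\|.
\]
In case (b), the functional $R^*a_0$ lies in the range of $\wt S$, so it vanishes on $f_2Nf_2$. Therefore Lemma~\ref{main} applies again, this time to $R$ and $a_0$. We get $b_0\in S_B$ and a contraction $\Psi$ on $N$ with
\[
\|\wt R\Psi-\wt R\|\leq3\eps\qquad\text{and}\qquad(\wt R\Psi b_0)(a_0)=\|R\|.
\]
The bilinear form $(a,b)\mapsto(\wt R\Psi b)(a)$ attains its norm at $(a_0,b_0)$, and it is within $10\eps$ of $T$.
\end{proof}

A norm-attaining bilinear form on $A\times B$ gives a norm-attaining operator from $A$ into $B^*$. The next corollary replaces $B^*$ by an arbitrary noncommutative $L_1$-space.

\begin{cor}
Let $A$ be a $C^*$-algebra which is of type~I or has a central approximate unit, and let $N$ be a von Neumann algebra. Then $\NA(A,N_*)$ is dense in $\mathcal{L}(A,N_*)$.
\end{cor}

\begin{proof}
If $A$ is of type~I, use Theorem~\ref{thm:weakly} and (F3). Otherwise, let $T\in\mathcal{L}(A,N_*)$ and $\eps>0$. By the proof of Theorem~\ref{thm:bilinear}.(a), there are $S\in\mathcal{L}(A,N^*)$, $a_0\in S_A$ and a unitary $w\in N$ with $\|S-T\|\leq\eps$ and $(Sa_0)(w)=\|S\|$.

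Let $c$ be the central projection of $N^{**}$ for which $N_*=\{\theta(c\,\cdot):\theta\in N^*\}$ \cite[Theorem~III.2.14]{T}, and let $\sigma$ be a normal state of $N$. The formula
\[
\Psi b=cb+\sigma(w^*b)(1-c)w
\]
defines a contraction from $N$ into $N^{**}$ with $\Psi w=w$. For every $\theta\in N^*$ the functional $\theta\circ\Psi$ is normal, and $\theta\circ\Psi=\theta$ if $\theta\in N_*$. Hence $S'a=(Sa)\circ\Psi$ defines an operator from $A$ into $N_*$ which is within $\eps$ of $T$ and attains its norm at $a_0$.
\end{proof}

For group algebras, we obtain the following extension of the case of compact groups treated in \cite{APV}.

\begin{cor}
Let $G$ be a locally compact group which is discrete or of type~I, and let $A$ be its full or its reduced $C^*$-algebra. Then the norm-attaining bilinear forms on $A\times A$ are dense.
\end{cor}

\begin{proof}
The algebra $A$ is unital in the first case and of type~I in the second, so Theorem~\ref{thm:bilinear} applies.
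\end{proof}

\begin{remark}\label{rem:open}
Two cases of Problem~\ref{problem} remain open. In (1), we cannot treat general non-compact operators which do not vanish on the type~III part of $A^{**}$. In (2), we cannot treat non-compact forms on pairs of algebras outside Theorem~\ref{thm:bilinear}.(a) and~(b), for instance when $A=B$ is the stabilization of a Cuntz algebra.

Condition $(*)$ does fail in type~III. Let $\pi$ be a representation of $A$ on a separable Hilbert space which generates a type~III factor, let $\xi$ be a unit vector, and put $Sa=\pi(a)\xi$. Every nonzero projection of the factor is the range of an isometry in it. So $\sup_{v\in B_M}\|\wt S(g'v)\|=1$ for every projection $g'\in M$ which is not annihilated by the normal extension of $\pi$, however small $g'$ is. This is an obstruction to the method only, and we know of no counterexample to Problem~\ref{problem}.
\end{remark}

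\end{document}
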